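\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\starsum}{\sideset{}{^\star}\sum}
\numberwithin{equation}{section}

\begin{document}

\title[Kloosterman sums in arithmetic progressions]
{Kloosterman sums in arithmetic progressions without a trace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Steiner's uniform estimate for Kloosterman sums whose
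modulus runs through an arbitrary residue class, and hence of their
non-correlation with periodic functions. The proof uses no trace formula, and
it gives a sharper bound for ramified classes.
\end{abstract}
\maketitle

\section{Introduction}

For integers $m,n$ and $c\ge1$, let
\[
S(m,n;c)=\starsum_{d \bmod c} e\Bigl(\frac{m\bar d+nd}{c}\Bigr)
\]
be the Kloosterman sum. Here $e(z)=e^{2\pi iz}$, the star restricts the sum to
units, and $d\bar d\equiv1\ (c)$. Weil's estimate \cite[Cor.~11.12]{IK} reads
\begin{equation}\label{eq:weil}
|S(m,n;c)|\le\tau(c)\,(m,n,c)^{1/2}c^{1/2}.
\end{equation}
For fixed $m,n\neq0$, Linnik \cite{Lin} and Selberg \cite{Sel} predicted that
$\sum_{c\le C}S(m,n;c)/c$ grows more slowly than any power of $C$. Kuznetsov
\cite{Kuz} reached the exponent $1/6$. It still stands, although Sono
\cite{Son} has lately improved the logarithmic factor.

El Abdalaoui--Shparlinski--Steiner \cite{ESS} expect cancellation to persist
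when the terms are weighted by a sequence of low complexity. Steiner
\cite{Ste} proved this for periodic weights, in the following form.

\begin{thm}\label{thm:periodic}
If $m,n$ are non-zero integers and $F:\ZZ\to\mathbb{C}$ is periodic, then
\[
\sum_{c\le C}\frac{S(m,n;c)}{\sqrt c}F(c)\ll_{m,n,F}C^{1-\frac9{32}+o(1)}.
\]
\end{thm}

He deduced it from a uniform bound for a single residue class. The purpose of
this note is a simpler proof of that bound. We display the dependence on the
class here, and the dependence on $m$ and $n$ in Theorem~\ref{thm:uniform}.

\begin{thm}\label{thm:main}
Let $m,n$ be non-zero integers, and let $a,q,Q$ be positive integers with
$q\mid Q$ and $(a,Q/q)=1$. Let $\vartheta\in[0,\frac7{64}]$ be such that all
non-zero Laplace eigenvalues for $\Gamma_0(Q)$, with any even nebentypus
modulo $Q/q$, are at least $\frac14-\vartheta^2$. Then, for $C\ge1$,
\[
\sum_{\substack{c\le C\\ c\equiv aq\ (Q)}}\frac{S(m,n;c)}{c}
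\ll_{m,n}(QC)^{o(1)}\left(\frac{C^{1/6}}{q^{1/3}}
+\frac{Q^{1/2}}{q^{1/2}}\Bigl(1+\frac C{Q^2}\Bigr)^{2\vartheta}\right).
\]
\end{thm}

The exponent $\vartheta$ has the same meaning as in \cite[\S6.4]{Ste}, and
$\vartheta=\frac7{64}$ is always allowed by Kim--Sarnak \cite{KS}. Every class
$b \bmod Q$ has the above shape, with $q=(b,Q)$. Since
$\frac12+\max\{\frac16,\frac7{32}\}=1-\frac9{32}$, partial summation gives
Theorem~\ref{thm:periodic}. In \cite[Thm~2]{Ste}, the two terms carry the extra
factors $(q,Q/q)^{1/3}$ and $(q,Q/q)^{1/2}$. Thus Theorem~\ref{thm:main}
contains that result, and improves it for ramified classes such as
$p \bmod p^2$.

The earlier uniform results rest on the Bruggeman--Kuznetsov formula.
Deshouillers--Iwaniec \cite{DI} treated $q=Q$, and Blomer--Mili\'cevi\'c
\cite{BM} treated $q=1$ by means of Dirichlet characters. For general $q$,
Steiner averages over characters and over cusps. This requires him to evaluate
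Kloosterman sums at those cusps, to bound them by $p$-adic stationary phase,
and then to estimate the holomorphic, Maa\ss, Eisenstein and exceptional
contributions with the help of two further trace formulae.

None of these steps occurs below. We regard the congruence on $c$ as an
operator acting on a Poincar\'e series at $\infty$. The lower left entry of
$\gamma\gamma'^{-1}$ is the determinant of the bottom rows of $\gamma$ and
$\gamma'$. The operator is therefore built from finite Fourier transforms, and
a Gau\ss\ sum bounds its norm. Nothing more about it is needed in the method of
Selberg \cite{Sel} and Goldfeld--Sarnak \cite{GS}, which estimates the
Kloosterman zeta function through the norm of the resolvent (see also
\cite[App.~E]{Hej} and \cite{Pri}).

Blomer--Mili\'cevi\'c \cite[\S2]{BM} already noted that \cite{GS} applies to a
fixed primitive class, but with poor uniformity. We recover the uniformity in
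two ways. We damp the Poincar\'e series at height about $Q^{-2}$, which does the
work of the density theorem for exceptional eigenvalues \cite[Ch.~16]{IK}, and
we estimate their norms in mean square. The groups $\Gamma_r$ below are, up to
sign, those of \cite{Ste}. The use of the two weights $0$ and $1$ follows
\cite{BM,Ste}, and the closing smoothing argument is the usual one. Apart from
classical analysis, we quote only \eqref{eq:weil}, the size of Gau\ss\ sums, the
Kim--Sarnak bound, and the basic properties of the Laplacian listed in
\S\ref{sec:laplace}.

\subsection{Overview}
Two consequences of Weil's estimate are recorded in \S\ref{sec:bounds}. The
Poincar\'e series are introduced and bounded in \S\ref{sec:poincare}, and the
operator in \S\ref{sec:operator}. These are combined in \S\ref{sec:final}.

\section{Bounds for Kloosterman sums}\label{sec:bounds}

We keep the notation of Theorem~\ref{thm:main} and fix $0<\eps\le\frac1{64}$.
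Implied constants depend only on $\eps$ unless we say otherwise, and
$V\prec W$ means $V\ll|mnQC|^{O(\eps)}W$. For $\ell\in\{m,n\}$, put
\[
A_\ell=\Bigl(1+\frac{|\ell|(\ell,q)}{Q^2}\Bigr)^{1/4},\qquad
M_\ell=|\ell|+\frac{Q^2}{(\ell,q)}=\frac{Q^2A_\ell^4}{(\ell,q)} .
\]
We also write
\[
R=Q/q,\qquad g=(m,n,q),\qquad A=A_mA_n,\qquad Y=(M_mM_n)^{1/2},
\]
so that
\begin{equation}\label{eq:Y}
1\le \frac{Q^2}{(m,q)^{1/2}(n,q)^{1/2}}\le Y\le\frac{Q^2A^2}{g}.
\end{equation}

\begin{lem}\label{lem:trivial}
For $K\ge1$ and $0<\delta\le1$, we have
\begin{equation}\label{eq:short}
\sum_{\substack{K\le c\le(1+\delta)K\\ c\equiv\pm aq\ (Q)}}\frac{|S(m,n;c)|}c
\prec K^\eps\Bigl(\frac{g^{1/2}}{q^{1/2}}+\frac{\delta(gK)^{1/2}}Q\Bigr).
\end{equation}
Moreover,
\begin{equation}\label{eq:long}
\sum_{\substack{c\ge1\\ c\equiv\pm aq\ (Q)}}\frac{|S(m,n;c)|}c
\min\Bigl\{\Bigl(\frac Yc\Bigr)^{1/4},\frac Yc\Bigr\}\prec R^{1/2}A .
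\end{equation}
\end{lem}

\begin{proof}
Write $c=qk$ and sort the terms by $f=(m,n,k)$. This divisor of $m$ is coprime
to $R$ and at most $2K/q$. Each $f$ therefore accounts for
$O(1+\delta K/(fQ))$ terms, and by \eqref{eq:weil} each of them is
$\ll K^\eps(gf/K)^{1/2}$. This gives \eqref{eq:short}.

Apply \eqref{eq:short} with $\delta=1$ and $K=q,2q,4q,\dots$. In view of
\eqref{eq:Y}, the sum in \eqref{eq:long} is
\[
\prec(g/q)^{1/2}(Y/q)^{1/4}+(gY)^{1/2}/Q\le(g/q)^{1/4}(RA)^{1/2}+A
\ll R^{1/2}A. \qedhere
\]
\end{proof}

For $r\mid R$ and $qr\mid c$, let $S_r(m;c)$ be the part of $S(m,m;c)$ in which
$d\equiv1\ (r)$.

\begin{lem}\label{lem:restricted}
We have
\[
\sum_{\substack{c\ge1\\ qr\mid c}}|S_r(m;c)|\Bigl(\frac{M_m}c\Bigr)^{3/2+2\eps}
\prec\frac RrM_mA_m^2 .
\]
\end{lem}

\begin{proof}
Let $c=qrk$. Additive characters give
\[
S_r(m;c)=\frac1r\sum_{h\bmod r}e(-h/r)\,S(m,m+hc/r;c).
\]
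Here $(m,m+hc/r,c)=(m,(h,r)qk)\le(h,r)(m,q)(m,k)$, and the mean of $(h,r)$ over
$h$ is at most $\tau(r)$. So \eqref{eq:weil} yields
$S_r(m;c)\ll c^{1/2+\eps}(m,q)^{1/2}(m,k)^{1/2}$. Since
$\sum_k(m,k)^{1/2}k^{-1-\eps}\ll\tau(|m|)$, the sum in question is
$\prec M_m^{3/2}(m,q)^{1/2}/(qr)=(R/r)M_mA_m^2$.
\end{proof}

\section{Poincar\'e series}\label{sec:poincare}

\subsection{The resolvent}\label{sec:laplace}
Let $\kappa\in\{0,1\}$. For $z=x+iy\in\HH$ and
$\gamma=\left(\begin{smallmatrix}a_\gamma&b_\gamma\\ c_\gamma&d_\gamma
\end{smallmatrix}\right)\in\SL_2(\ZZ)$, put
\[
(f|\gamma)(z)=\Bigl(\frac{c_\gamma z+d_\gamma}{|c_\gamma z+d_\gamma|}\Bigr)^{-\kappa}
f(\gamma z),\qquad
\Delta=y^2(\partial_x^2+\partial_y^2)-i\kappa y\partial_x,\qquad
d\mu=\frac{dx\,dy}{y^2}.
\]
The slash is a right action that commutes with $\Delta$. Let
$B=\left\{\left(\begin{smallmatrix}1&k\\0&1\end{smallmatrix}\right):k\in\ZZ\right\}$
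and, for $r\mid R$,
\[
\Gamma_r=\{\gamma\in\Gamma_0(qr):d_\gamma\equiv1\ (r)\}.
\]
Let $\cH_r$ be the (possibly zero) Hilbert space of square-integrable functions
with $f|\gamma=f$ for all $\gamma\in\Gamma_r$. We normalise the Petersson
product as
\begin{equation}\label{eq:inner}
\langle f_1,f_2\rangle=\frac12\int_{\Gamma_0(q)\backslash\HH}\
\sum_{\gamma\in\Gamma_r\backslash\Gamma_0(q)}(f_1|\gamma)\overline{(f_2|\gamma)}\,d\mu .
\end{equation}
Let $\cH_r^0$ be the orthogonal complement of the constants if $\kappa=0$, and
all of $\cH_r$ if $\kappa=1$.

We use the following classical facts \cite{Roe}. The operator $-\Delta$ is
self-adjoint on the set of $f\in\cH_r$ for which the distribution $\Delta f$
lies in $\cH_r$. Its spectrum below $\frac14$ is empty if $\kappa=1$, and
consists of eigenvalues if $\kappa=0$. Now $\cH_r\subseteq\cH_R$, and $\cH_R$ is
the sum of the spaces for $\Gamma_0(Q)$ with nebentypus modulo $R$. Hence, in
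both weights, the spectrum of $-\Delta$ on $\cH_r^0$ lies in
$[\frac14-\vartheta^2,\infty)$.

Write $s=\sigma+it$ and $L_s=-\Delta-s(1-s)$, and let
\[
\Omega=\{s:\tfrac12+\eps\le\sigma\le2\}\setminus
\{s:\sigma<\tfrac12+\vartheta+\eps,\ |t|<1\}.
\]
Let $s\in\Omega$. If $|t|\ge\eps/2$, we use
$|\operatorname{Im}s(1-s)|\ge2\eps|t|$. Otherwise,
$\operatorname{Re}s(1-s)\le\frac14-\vartheta^2-\frac34\eps^2$. In either case
$s(1-s)$ is at distance $\gg|s|$ from the spectrum. So $L_s^{-1}$, as an
operator on $\cH^0_r$, is holomorphic on $\Omega$, and
\begin{equation}\label{eq:resolvent}
\|L_s^{-1}\|\ll|s|^{-1}\qquad(s\in\Omega).
\end{equation}

\subsection{Definition and unfolding}
Everything in the rest of this section applies to $n$ as well as to $m$. Put
$\nu_m=2\pi m/M_m$, so that $|\nu_m|\le2\pi$, and for $\sigma>1$ let
\[
\psi_m(s)=(M_my)^se^{-M_my}e(mx),\qquad
P_{m,r}(s)=\sum_{\gamma\in B\backslash\Gamma_r}\psi_m(s)|\gamma .
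\]
The sum of the absolute values, even over $B\backslash\SL_2(\ZZ)$, is bounded
on $\HH$, locally uniformly in $s$. Indeed, it is $\SL_2(\ZZ)$-invariant, and
$\sum_{c\ne0}\sum_dy^\sigma|cz+d|^{-2\sigma}$ is bounded on the standard
fundamental domain. This justifies the interchanges below and shows that
$s\mapsto P_{m,r}(s)\in\cH_r$ is holomorphic. For bounded $f\in\cH_r$,
unfolding gives
\begin{equation}\label{eq:unfold}
\langle f,P_{m,r}(s)\rangle=\int_{B\backslash\HH}f\,\overline{\psi_m(s)}\,d\mu .
\end{equation}
In particular $P_{m,r}(s)\in\cH_r^0$, because $m\ne0$. Differentiation shows that
\[
L_s\psi_m(s)=(2s-\kappa\nu_m)\psi_m(s+1)-(1-\nu_m^2)\psi_m(s+2).
\]
Summing over $\gamma$, we obtain Selberg's recursion in the form
\begin{equation}\label{eq:recursion}
L_sP_{m,r}(s)=U_{m,r}(s):=(2s-\kappa\nu_m)P_{m,r}(s+1)-(1-\nu_m^2)P_{m,r}(s+2).
\end{equation}
The right-hand side is holomorphic for $\sigma>0$. Thus $L_s^{-1}U_{m,r}(s)$
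continues $P_{m,r}(s)$ to $\Omega$.

Next let $c=c_\gamma\ne0$. The cosets $B\gamma\beta$ with $\beta\in B$ are
distinct, and together they unfold an integral over $B\backslash\HH$ to one
over $\HH$. For $\sigma,\operatorname{Re}w>1$, the latter is
\begin{equation}\label{eq:coset}
\int_\HH(\psi_m(s)|\gamma)\,\overline{\psi_n(\bar w)}\,d\mu
=\sign(c)^\kappa\,e\Bigl(\frac{ma_\gamma+nd_\gamma}c\Bigr)\,
I\Bigl(s,w;\frac Y{|c|}\Bigr),
\end{equation}
where, with $\omega(u)=\bigl((u-i)/|u-i|\bigr)^\kappa$,
\begin{equation}\label{eq:I}
I(s,w;X)=\int_\RR\int_0^\infty\omega(u)\,v^sy^w
e^{-v(1+i\nu_mu)-y(1+i\nu_nu)}\frac{dy}y\,du,\qquad v=\frac{X^2}{y(1+u^2)}.
\end{equation}
To see this, substitute $z=-d_\gamma/c+(u+i)y/M_n$, for which
$\gamma z=a_\gamma/c+(-u+i)v/M_m$.

\subsection{Bounds on norms}

\begin{prop}\label{prop:norm}
For $\frac32\le\sigma\le4$ and $T\ge1$, we have
\[
\|P_{m,r}(s)\|^2\prec\frac RrM_mA_m^2,\qquad
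\int_{-T}^T\|P_{m,r}(s)\|^2\,dt\prec\frac RrM_m(T+A_m^2).
\]
\end{prop}

\begin{proof}
Use \eqref{eq:unfold}, and then \eqref{eq:coset} with $n=m$ and $w=\bar s$. There
are at most two cosets with $c_\gamma=0$, and they contribute $O(M_m)$ to
$\|P_{m,r}(s)\|^2$. Those with $c_\gamma=\pm c$, where $c\ge1$ and $qr\mid c$,
contribute
\[
\bigl(S_r(m;c)+(-1)^\kappa\overline{S_r(m;c)}\bigr)\,I(s,\bar s;M_m/c).
\]
By Lemma~\ref{lem:restricted}, it suffices to show that both $I(s,\bar s;X)$
and $\int_\RR e^{-t^2/T^2}I(s,\bar s;X)\,dt$ are $O(X^{3/2+2\eps})$.

The integrand in \eqref{eq:I} has absolute value
\[
(vy)^\sigma e^{-v-y}\ll(vy)^{3/4+\eps}\min\{y,1/y\}^{1/2}
=\frac{X^{3/2+2\eps}}{(1+u^2)^{3/4+\eps}}\min\{y,1/y\}^{1/2},
\]
which gives the first claim. The integrand depends on $t$ only through
$(v/y)^{it}$, and
\[
\int_\RR e^{-t^2/T^2}(v/y)^{it}\,dt
=\sqrt\pi\,T\exp\bigl(-\tfrac14T^2\log^2(v/y)\bigr).
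\]
For fixed $u$, the ratio $v/y$ is proportional to $y^{-2}$, so this function has
integral $\pi$ against $dy/y$. Bounding the minimum above by $1$, we obtain the
second claim.
\end{proof}

\section{The congruence condition}\label{sec:operator}

We expand the class $a \bmod R$ into Ramanujan sums:
\begin{equation}\label{eq:ramanujan}
\mathbf 1_{k\equiv a\ (R)}=\frac1R\sum_{r\mid R}F_r(k),\qquad
F_r(k)=\starsum_{h\bmod r}e\Bigl(\frac{h(k-a)}r\Bigr).
\end{equation}

\begin{prop}\label{prop:operator}
The formula
\[
\cT_rf=\sum_{\gamma\in\Gamma_r\backslash\Gamma_0(q)}F_r(c_\gamma/q)\,f|\gamma
\]
defines an operator on $\cH_r$ of norm at most $r^{3/2}$.
\end{prop}

\begin{proof}
For $\gamma\in\Gamma_0(q)$, let
$\bv_\gamma=(c_\gamma/q,d_\gamma)\in(\ZZ/r\ZZ)^2$. Left multiplication by
$\Gamma_r$ does not change $\bv_\gamma$, so the sum is well defined. The bottom
row of $\gamma\gamma'^{-1}$ is
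\[
(c_\gamma d_{\gamma'}-d_\gamma c_{\gamma'},\ d_\gamma a_{\gamma'}-c_\gamma b_{\gamma'}).
\]
This has two consequences. First, $\bv_\gamma=\bv_{\gamma'}$ implies
$\gamma\gamma'^{-1}\in\Gamma_r$, so $\gamma\mapsto\bv_\gamma$ embeds
$\Gamma_r\backslash\Gamma_0(q)$ in $(\ZZ/r\ZZ)^2$. Second, replacing $\gamma$ by
$\gamma\gamma'^{-1}$ in the sum gives
\[
(\cT_rf)|\gamma'=\sum_{\gamma\in\Gamma_r\backslash\Gamma_0(q)}
F_r\bigl(\det(\bv_\gamma,\bv_{\gamma'})\bigr)\,f|\gamma
\qquad(\gamma'\in\Gamma_0(q)).
\]
Hence $\cT_rf$ is $\Gamma_r$-invariant. At each point $z$, the vector
$((\cT_rf)|\gamma')_{\gamma'}$ arises from $(f|\gamma)_\gamma$ by a submatrix of
$\bigl(F_r(\det(\bv,\bw))\bigr)_{\bw,\bv\in(\ZZ/r\ZZ)^2}$. By \eqref{eq:inner},
it is enough to bound the norm of the full matrix.

That matrix sends $\alpha\in\ell^2((\ZZ/r\ZZ)^2)$ to
\[
\bw\longmapsto\starsum_{h\bmod r}e(-ah/r)\,\widehat\alpha(h\bw),\qquad
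\widehat\alpha(\bw)=\sum_\bv\alpha(\bv)\,e\Bigl(\frac{\det(\bv,\bw)}r\Bigr).
\]
Parseval's identity gives $\|\widehat\alpha\|=r\|\alpha\|$. The dilations
$\bw\mapsto h\bw$ form a unitary representation of $(\ZZ/r\ZZ)^\times$, which
splits orthogonally according to the Dirichlet characters $\chi \bmod r$. On
the $\chi$-part, the sum over $h$ acts as the scalar
$\sum_h\chi(h)e(-ah/r)$. As $(a,r)=1$, this Gau\ss\ sum has absolute value at
most $r^{1/2}$, whether or not $\chi$ is primitive \cite[Lem.~3.1]{IK}.
\end{proof}

Inserting the definition of $P_{m,r}$ and using \eqref{eq:ramanujan}, we find
for $\sigma>1$ that
\begin{equation}\label{eq:detect}
\frac1R\sum_{r\mid R}\cT_rP_{m,r}(s)
=\sum_{\substack{\gamma\in B\backslash\SL_2(\ZZ)\\ c_\gamma\equiv aq\ (Q)}}
\psi_m(s)|\gamma .
\end{equation}

\section{Sums over a residue class}\label{sec:final}

\subsection{Estimates for an integral}
We shall pair \eqref{eq:detect} with $L_{\bar s}\psi_n(\bar s)$. By
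\eqref{eq:coset}, this produces the integrals
\[
(2s-\kappa\nu_n)I(s,s+1;X)-(1-\nu_n^2)I(s,s+2;X)=X^{2s}J(s,X),
\]
where, with $v$ as in \eqref{eq:I},
\[
J(s,X)=\int_\RR\frac{\omega(u)}{(1+u^2)^s}\int_0^\infty
\bigl(2s-\kappa\nu_n-(1-\nu_n^2)y\bigr)e^{-v(1+i\nu_mu)-y(1+i\nu_nu)}\,dy\,du .
\]
For every $X\ge0$, this is holomorphic in $\sigma>\frac12$.

\begin{lem}\label{lem:J}
For $\frac12+\eps\le\sigma\le2$ and $T\ge1$, we have
$|J(s,0)|\asymp|s|^{1/2}$ and
\begin{align*}
J(s,X)-J(s,0)&\ll|s|\min\{1,X\},\\
\int_{-T}^T|J(s,X)-J(s,0)|\,dt&\ll T^{3/2+\eps}\min\{1,X\}.
\end{align*}
\end{lem}

\begin{proof}
Put $\nu=\nu_n$ and $b(u)=\omega(u)(1+u^2)^{-s}$, so that
$(1+u^2)b'=(i\kappa-2su)b$. For $X=0$, integration over $y$ leaves the integrand
\[
b(u)\Bigl(\frac{2s-\kappa\nu}{1+i\nu u}-\frac{1-\nu^2}{(1+i\nu u)^2}\Bigr)
=(2s-1)b(u)+\frac d{du}\,\frac{i\nu(1+u^2)b(u)}{1+i\nu u}.
\]
The last fraction vanishes at $\pm\infty$. The beta integral now gives
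\[
J(s,0)=(2s-1)\int_\RR b(u)\,du
=(-i)^\kappa\sqrt\pi\,(2s-1)\frac{\Gamma(s+\frac{\kappa-1}2)}{\Gamma(s+\frac\kappa2)},
\]
and Stirling's formula yields the first assertion.

For $\operatorname{Re}\xi\ge0$ we have $e^{-\xi}-1\ll\min\{1,|\xi|^{1/2}\}$.
Taking $\xi=v(1+i\nu_mu)\ll X^2/y$ and integrating over $y$, we see that
\[
J(s,X)-J(s,0)=\int_\RR\frac{s\,h_1(u)+h_2(u)}{(1+u^2)^s}\,du ,
\]
where $h_1,h_2\ll\min\{1,X\}$ do not depend on $s$. The second assertion follows.

Finally, let $|h|\le1$. After the substitution $1+u^2=e^x$, the integral
$\int_\RR h(u)(1+u^2)^{-s}du$ is the Fourier transform, at $t$, of a function on
$(0,\infty)$ that is $O((1+x^{-1/2})e^{-\eps x})$. This function has $L^p$-norm
$O(1)$ for $1/p=\frac12+\eps$. By the Hausdorff--Young and H\"older
inequalities, its transform has $L^1$-norm $O(T^{1/p})$ on $[-T,T]$. This proves
the third assertion.
\end{proof}

\subsection{The Kloosterman zeta function}
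For $\sigma>1$, let
\[
Z(s)=\sum_{\substack{c\ge1\\ c\equiv aq\ (Q)}}\frac{S(m,n;c)}{c^{2s}}.
\]

\begin{prop}\label{prop:zeta}
The function $Z$ continues holomorphically to $\Omega$, where it is
$O_{m,n,Q}(|s|^{1/2})$. For $s\in\Omega$ with $\sigma\le\frac58$, we have
\begin{equation}\label{eq:Zpoint}
Z(s)\prec R^{1/2}A\,Y^{1-2\sigma}|s|^{1/2}.
\end{equation}
For $\sigma=\frac12+\eps$ and $T\ge1$, we have
\begin{equation}\label{eq:Zmean}
\int_{T\le|t|\le2T}|Z(s)|\,dt\prec R^{1/2}T^{1+\eps}(T^{1/2}+A).
\end{equation}
\end{prop}

\begin{proof}
Put $\lambda(c)=\mathbf 1_{c\equiv aq\ (Q)}+(-1)^\kappa\mathbf 1_{c\equiv-aq\ (Q)}$
and $Z_\kappa(s)=\sum_{c\ge1}\lambda(c)S(m,n;c)c^{-2s}$. As $2Z=Z_0+Z_1$, we may
fix $\kappa$ and treat $Z_\kappa$. The function
\[
\Phi(s)=\frac1R\sum_{r\mid R}
\bigl\langle\cT_rL_s^{-1}U_{m,r}(s),\,U_{n,r}(\bar s)\bigr\rangle
\]
is holomorphic on $\Omega$. For $\sigma>1$, by \eqref{eq:unfold} and
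\eqref{eq:recursion}, it is the integral of \eqref{eq:detect} against
$\overline{L_{\bar s}\psi_n(\bar s)}$ over $B\backslash\HH$. Since Kloosterman
sums are real, \eqref{eq:coset} gives
\[
\Phi(s)=D(s)+\sum_{c\ge1}\lambda(c)S(m,n;c)(Y/c)^{2s}J(s,Y/c).
\]
Here $D(s)$ comes from the cosets with $c_\gamma=0$. It vanishes unless $R=1$,
$\kappa=0$ and $m=n$, and in that case
\[
D(s)=2Y\int_0^\infty\bigl(2s-(1-\nu_n^2)y\bigr)y^{2s-1}e^{-2y}\,dy
=(1+\nu_n^2)\,Y\,4^{-s}\,\Gamma(2s+1)\ll Y .
\]
Consequently,
\begin{equation}\label{eq:identity}
Y^{2s}J(s,0)\,Z_\kappa(s)=\Phi(s)-D(s)-E(s),
\end{equation}
where
\[
E(s)=\sum_{c\ge1}\lambda(c)S(m,n;c)(Y/c)^{2s}\bigl(J(s,Y/c)-J(s,0)\bigr).
\]
By Lemma~\ref{lem:J}, the series $E$ is holomorphic and $O_{m,n,Q}(|s|)$ on
$\Omega$, and $J(s,0)$ has no zeros there. So \eqref{eq:identity} provides the
continuation.

Proposition~\ref{prop:operator}, together with \eqref{eq:resolvent} and
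\eqref{eq:recursion}, shows that on $\Omega$
\[
\Phi(s)\ll\frac{|s|}R\sum_{r\mid R}r^{3/2}\sum_{j,k\in\{1,2\}}
\|P_{m,r}(s+j)\|\,\|P_{n,r}(\bar s+k)\| .
\]
We apply Proposition~\ref{prop:norm}. For the integral we also use
Cauchy--Schwarz and $(T+A_m^2)(T+A_n^2)\ll T(T+A^2)$. The result is
\[
\Phi(s)\prec R^{1/2}YA\,|s|,\qquad
\int_{T\le|t|\le2T}|\Phi(s)|\,dt\prec R^{1/2}Y\,T^{3/2}(T^{1/2}+A).
\]
If $\frac12<\sigma\le\frac58$, then
$X^{2\sigma}\min\{1,X\}\le X\min\{X^{1/4},X\}$ for all $X>0$. For such
$s\in\Omega$, Lemma~\ref{lem:J} and \eqref{eq:long} therefore give
\[
E(s)\prec R^{1/2}YA\,|s|,\qquad
\int_{T\le|t|\le2T}|E(s)|\,dt\prec R^{1/2}YA\,T^{3/2+\eps}.
\]
All three bounds follow on dividing \eqref{eq:identity} by
$|Y^{2s}J(s,0)|\asymp Y^{2\sigma}|s|^{1/2}$.
\end{proof}

\subsection{The uniform bound}
Let $0<\delta\le1$. Let $\phi$ be the continuous function that equals $1$ on
$[0,1]$, vanishes on $[1+\delta,\infty)$, and is linear in between. For
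$0<\operatorname{Re}z\le3$, its Mellin transform satisfies
\[
\widetilde\phi(z)=\frac1{\delta z}\int_1^{1+\delta}x^z\,dx
\ll\frac1{|z|}\min\Bigl\{1,\frac1{\delta|z|}\Bigr\}.
\]
Mellin inversion gives
\[
\sum_{\substack{c\ge1\\ c\equiv aq\ (Q)}}\frac{S(m,n;c)}c\,\phi\Bigl(\frac cC\Bigr)
=\frac1{\pi i}\int_{(2)}Z(s)\,\widetilde\phi(2s-1)\,C^{2s-1}\,ds .
\]
The integrand decays like $|s|^{-3/2}$ in $\Omega$, so we may move the contour
to the left boundary of $\Omega$. The part with $|t|\le1$ has bounded length,
and on it $\sigma\le\frac12+\vartheta+\eps\le\frac58$. By \eqref{eq:Zpoint}, it
contributes $\prec R^{1/2}A(1+C/Y)^{2\vartheta}$. By \eqref{eq:Zmean}, the two
half-lines on $\sigma=\frac12+\eps$ contribute
\[
\prec R^{1/2}\sum_{T=1,2,4,\dots}T^\eps(T^{1/2}+A)\min\Bigl\{1,\frac1{\delta T}\Bigr\}
\ll R^{1/2}\delta^{-\eps}(\delta^{-1/2}+A).
\]
By \eqref{eq:short}, passing to the sharp cut-off $c\le C$ costs
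$\prec1+\delta(gC)^{1/2}/Q$. We choose
\[
\delta=\min\Bigl\{1,\Bigl(\frac{RQ^2}{gC}\Bigr)^{1/3}\Bigr\}\ge C^{-1/3}.
\]
Then $R^{1/2}\delta^{-1/2}$ and $\delta(gC)^{1/2}/Q$ are both at most
$R^{1/2}+(gC)^{1/6}q^{-1/3}$. Since $\eps$ may be taken arbitrarily small, the
lower bound for $Y$ in \eqref{eq:Y} yields the following result.

\begin{thm}\label{thm:uniform}
Under the hypotheses of Theorem~\ref{thm:main}, uniformly in all parameters,
\begin{multline*}
\sum_{\substack{c\le C\\ c\equiv aq\ (Q)}}\frac{S(m,n;c)}c
\ll|mnQC|^{o(1)}\Biggl(\frac{(m,n,q)^{1/6}}{q^{1/3}}\,C^{1/6}\\
+\frac{Q^{1/2}}{q^{1/2}}
\Bigl(1+\frac{|m|(m,q)}{Q^2}\Bigr)^{1/4}\Bigl(1+\frac{|n|(n,q)}{Q^2}\Bigr)^{1/4}
\Bigl(1+(m,q)(n,q)\frac{C^2}{Q^4}\Bigr)^{\vartheta}\Biggr).
\end{multline*}
\end{thm}

Theorem~\ref{thm:main} is the case of fixed $m$ and $n$.

\begin{rem}
Theorem~\ref{thm:uniform} also contains the fully uniform theorem of
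\cite[\S6.5]{Ste}. Our first term is the $C^{1/6}$-term of that theorem divided
by $(q,Q/q)^{1/3}$, and our second term is at most its last term divided by
$(q,Q/q)^{1/2}$. Its other terms are not needed.
\end{rem}

\end{document}
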